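\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sMR}{\sigma^2_{\mathrm{MR}}}
\newcommand{\sNSW}{\sigma^2_{\mathrm{NSW}}}
\newcommand{\convD}{\stackrel{D}{\longrightarrow}}
\newcommand{\convp}{\stackrel{p}{\longrightarrow}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{An elementary proof of the central limit theorems for SIR epidemics
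and percolation on the configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ball proved that the final size of an SIR epidemic on a configuration model
graph with bounded degrees is asymptotically normal, for any infectious period
distribution, and found the variance explicitly. We give a short proof of his
theorems. It covers prescribed and independent degrees, all three of his
regimes for the initial infectives, and bond and site percolation. When the
graph is built from independent labels on the half-edges, the final size plus a
noise term is approximately a sum of independent random variables, one for each
individual. Given the epidemic, the noise is exactly a centred and scaled beta
variable, so it can be removed by dividing characteristic functions. No
functional limit theorem, differential equation or branching process coupling
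is needed, and the variances are found without integration.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The final size of an SIR (susceptible $\to$ infective $\to$ recovered) epidemic
counts the initially susceptible individuals who catch the disease. A standard
choice for the underlying contact network is the configuration model of
\citet{Bol80}, with degrees that are either prescribed (the MR graph, after
\citealp{MR95}) or independent and identically distributed (the NSW graph,
after \citealp{NSW01}). Laws of large numbers for the final size on these
graphs are well established; see, for example, \citet{And98} and \citet{JLW14}.

The fluctuations were determined by \citet{Ball21}. For bounded degrees and an
arbitrary infectious period, he proved central limit theorems with explicit
variances on both graphs, together with counterparts for percolation. His proof
represents the epidemic as a density dependent Markov chain, changes its time
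scale, and applies the functional central limit and boundary crossing theorems
of \citet{EK86}. The variance is extracted from the linearised differential
equations as a sum of ten integrals and a term due to the initial state.
Epidemics with few initial infectives require, in addition, couplings with
branching processes and a limit theorem of \citet{Ner81}.

Other methods are available for related problems. For the giant component,
which corresponds to certain transmission, \citet{BR19} use Stein's method and
\citet{Jan20a} uses the method of moments, the variance having been calculated
by \citet{BN17}; these papers allow unbounded degrees. \citet{JL07,JL09} obtain
laws of large numbers for the $k$-core and the giant component by giving the
half-edges independent lifetimes. \citet{JL08} combine that construction with a
functional martingale limit theorem to show that the size of the $k$-core is
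asymptotically normal; see also \citet{ABC21} for threshold diffusions.

In this paper we prove Ball's theorems in full using only the central limit
theorem for independent summands, the continuity theorem for characteristic
functions, Doob's inequality and optional stopping. We start from the
construction of Janson and Luczak, with uniform labels in place of lifetimes.
The number of susceptibles is then a sum of independent terms, and so is the
number of unpaired half-edges that are not waiting to transmit. The total
number of unpaired half-edges is not such a sum, and it is correlated with the
other two counts. Controlling this kind of joint behaviour is the task of the
functional limit theorems mentioned above.

Our main observation is that the joint behaviour is not needed. Linearising at
the end of the epidemic gives a relation of the form
\[
\text{final size}+\text{noise}=\text{sum of independent terms}+o_p(\sqrt n).
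\]
The noise depends on the right-hand side in a complicated way, but its
conditional law \emph{given the epidemic} is explicit, and is asymptotically
normal with a deterministic variance. Hence the limiting characteristic
function of the final size is a ratio of two Gaussian ones.

Several ingredients are borrowed. Besides the labels, we take from
\citet{Ball21} the device of deciding in advance which half-edges transmit.
Linearising an empirical process at a crossing point is classical for
homogeneously mixing epidemics \citep{Sel83,ST85}, and is used for the
Erd\H{o}s--R\'enyi giant component by \citet{CLL24}. Introducing an independent
clock and later removing its contribution is familiar from the Poisson
embedding of urn problems; see \citet{Hol86}.

Section~\ref{sec:model} states the results and Section~\ref{sec:emp} proves a
standard maximal inequality. The theorems are proved in
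Section~\ref{sec:proofs}, and Section~\ref{sec:conc} comments on the scope of
the argument. The appendix contains the algebra that puts the variances in
closed form.

\subsection{Notation}

Limits are taken as $n\to\infty$, and dependence on $n$ is usually suppressed.
An event holds \emph{whp} if its probability tends to $1$. The symbols
$\convp$, $\convD$, $O_p$ and $o_p$ have their usual meanings. For a random
function $F$ we write $\hat F(s)=n^{-1/2}(F(s)-\E[F(s)])$. When $\hat F$ is
evaluated at a random point, the centring is done first.

\section{Model and main results}
\label{sec:model}

\subsection{Random graph}

Let $D$ be a random variable with $\P(D=i)=p_i$ $(0\le i\le\dmax)$, mean
$\mu>0$, variance $\sigma_D^2$ and generating function $f$. Individual
$v\in\{1,\dots,n\}$ owns $d_v\le\dmax$ half-edges. In the MR graph the $d_v$
are deterministic and $np_i+o(\sqrt n)$ of them equal $i$. In the NSW graph
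they are independent copies of $D$. The edges are given by a uniformly random
pairing of the half-edges, one being left over if their number is odd. Loops
and multiple edges are kept.

\subsection{SIR epidemic}

At the start, $a=a^{(n)}$ individuals are infective and the others are
susceptible. An infected individual $v$ is infectious for a time $I_v$ and
immune afterwards, where the $I_v$ are independent copies of a random variable
$I\in[0,\infty]$. While infectious, it makes contacts along each of its
half-edges according to independent Poisson processes of rate $\lambda$. A
contact infects the individual at the other end of the edge if that individual
is susceptible. The final size $T$ is the number of initial susceptibles ever
infected. Put
\[
q=\E[\re^{-\lambda I}],\qquad p=1-q,\qquad
\gamma=\var(\re^{-\lambda I}),\qquad R_0=pf''(1)/\mu .
\]

In the MR graph the number $a_i$ of initial infectives of degree $i$ is
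prescribed, with $a_i=n\epsilon_i+o(\sqrt n)$, and we put
$\epsilon=\sum_i\epsilon_i$. In the NSW graph the initial infectives are a
uniform sample of prescribed size $a=n\epsilon+o(\sqrt n)$, and we put
$\epsilon_i=\epsilon p_i$; by symmetry we may take them to be $1,\dots,a$. In
both cases let
\[
g(s)=\sum_{i=0}^{\dmax}(p_i-\epsilon_i)s^i .
\]
We assume that $p>0$ and, for the NSW graph, that $\epsilon<1$, without which
Ball's formulae are undefined. We also make his assumption that
\begin{equation}
\label{eq:nondeg}
q>0\quad\text{or}\quad p_1>\epsilon_1 .
\end{equation}

\subsection{Bond and site percolation}

Bond percolation retains each edge, and site percolation each individual,
independently with probability $\pi$. The components of the retained graph are
called clusters. We write $C_{\rm B}$ and $C_{\rm S}$ for the size of the
largest cluster in the two cases.

\subsection{Main results}

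Define
\[
\psi(s)=s\,[\mu(s-q)-pg'(s)].
\]
Under the hypotheses of each theorem below, $\psi$ has exactly one zero $z$ in
$(0,1)$, with $\psi<0$ on $(0,z)$ and $\psi'(z)>0$; see Appendix~\ref{app:z}.
Put
\[
\rho=1-\epsilon-g(z),\qquad w=z-q,\qquad h=-\frac{g'(z)}{\mu-pg''(z)},
\]
and
\begin{align}
\sMR={}&g(z)-g(z^2)+h\left[2pzg'(z^2)-\mu w\right]
 +\gamma h^2\left[f''(1)-g''(z)\right]\notag\\
&+h^2\left\{\mu(pq+2w^2)-p^2\left[g'(z^2)+z^2g''(z^2)\right]\right\},
\label{eq:sMR}\\
\sNSW={}&\frac{\rho(1-\epsilon-\rho)}{1-\epsilon}
 -h\mu w\left(1-2\epsilon+\frac{2\epsilon\rho}{1-\epsilon}\right)
 +\gamma h^2\left[f''(1)-g''(z)\right]\notag\\
&+h^2\left\{\mu(pq-2zw)
 +w^2\left(\sigma_D^2+\frac{1-2\epsilon}{1-\epsilon}\mu^2\right)\right\}.
\label{eq:sNSW}
\end{align}
Each theorem applies to both graphs, with $\sigma^2$ standing for $\sMR$ or
$\sNSW$ as appropriate. In the first, a positive fraction of the population is
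infective at the start.

\begin{theorem}
\label{thm:pos}
If $\epsilon_i>0$ for some $i\ge1$, then
$n^{-1/2}(T-n\rho)\convD\mathrm N(0,\sigma^2)$.
\end{theorem}

In the remaining theorems $\epsilon=0$, so $g=f$.

\begin{theorem}
\label{thm:maj}
Let $R_0>1$. For the MR graph let the $a_i$ be fixed, with
$\sum_{i\ge1}a_i\ge1$, and for the NSW graph let $a\ge1$ be fixed. Then,
conditionally on $\{T\ge\log n\}$,
$n^{-1/2}(T-n\rho)\convD\mathrm N(0,\sigma^2)$.
\end{theorem}

\begin{theorem}
\label{thm:zero}
Let $R_0>1$ and $\epsilon=0$, and let the number of initial infectives of
positive degree tend to infinity (in probability, for the NSW graph). Then
$n^{-1/2}(T-n\rho)\convD\mathrm N(0,\sigma^2)$.
\end{theorem}

\begin{theorem}
\label{thm:perc}
Let $\pi\in(0,1)$ satisfy $\pi f''(1)>\mu$. Evaluate $z$, $\rho$, $h$ and
$\sigma^2=\sigma^2(\gamma)$ with $\epsilon=0$ and $p=\pi$. Then
\begin{align*}
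n^{-1/2}(C_{\rm B}-n\rho)&\convD\mathrm N\bigl(0,\sigma^2(0)\bigr),\\
n^{-1/2}(C_{\rm S}-n\pi\rho)&\convD
\mathrm N\bigl(0,\ \pi^2\sigma^2(\pi(1-\pi))
 +\pi(1-\pi)[\rho-2h\mu(1-z)]\bigr).
\end{align*}
\end{theorem}

\begin{remark}
These are the four theorems of Section~2.4 in the December 2018 version of
\citet{Ball21}. There $p$, $q$, $\gamma$, $f$, $g$ and $h$ are written $p_I$,
$q_I$, $q_I^{(2)}-q_I^2$, $f_D$, $f_{D_\epsilon}$ and $h(z)$. The two
definitions of $h$ agree because $pg'(z)=\mu(z-q)$.
\end{remark}

\section{Empirical distribution functions}
\label{sec:emp}

We shall evaluate sums of independent indicators at a random point. Call a
sequence of random functions $F=F^{(n)}$ on $(0,1]$ \emph{regular} if, for some
constant $L$ independent of $n$,
\[
\E\Bigl[\sup_{0<s\le1}\hat F(s)^2\Bigr]\le L,\qquad
\E\Bigl[\sup_{u\le s\le u'}(\hat F(s)-\hat F(u))^2\Bigr]\le L(u'-u)
\quad(0<u<u'<1).
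\]
Linear combinations of regular sequences are regular. If $F$ is regular and
$\zeta=\zeta^{(n)}$ is any random point of $(0,1]$, Markov's inequality gives
\begin{equation}
\label{eq:reg}
\hat F(\zeta)=O_p(1),\qquad\text{and}\qquad
\hat F(\zeta)=\hat F(z)+o_p(1)\quad\text{if }\zeta\convp z\in(0,1).
\end{equation}
This remains true, with the same centring, after conditioning on events whose
probabilities are bounded away from $0$, since that only changes $L$.

\begin{lemma}
\label{lem:emp}
Let $X_1,\dots,X_n$ be independent with values in $[0,1]$, and suppose that
$\P(u\le X_v<u')\le\dmax(u'-u)$ for $0<u<u'<1$. Then
$F(s)=\sum_v1_{\{X_v<s\}}$ is regular.
\end{lemma}

\begin{proof}
We use the usual symmetrisation. Fix $0\le u<u'\le1$, let $(X_v')$ be an
independent copy of $(X_v)$, and let $(e_v)$ be independent fair signs. By
Jensen's inequality and symmetry, with suprema over $s\in[u,u']$,
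\begin{align*}
n\,\E\bigl[\sup(\hat F(s)-\hat F(u))^2\bigr]
&\le\E\Bigl[\sup\Bigl(\sum_ve_v
 \bigl(1_{\{u\le X_v<s\}}-1_{\{u\le X'_v<s\}}\bigr)\Bigr)^2\Bigr]\\
&\le4\,\E\Bigl[\sup\Bigl(\sum_ve_v1_{\{u\le X_v<s\}}\Bigr)^2\Bigr].
\end{align*}
Given $(X_v)$, the values of the last sum are positions of a simple random walk
with $F(u')-F(u)$ steps. By Doob's $L^2$ inequality, the right-hand side is at
most $16\sum_v\P(u\le X_v<u')$. This gives the second bound in the definition,
and the choice $u=0$, $u'=1$ gives the first.
\end{proof}

\section{Proofs}
\label{sec:proofs}

\subsection{Construction of the final size from labels}
\label{sec:constr}

Given $I_v$, declare each half-edge of $v$ independently to be \emph{open} with
probability $1-\re^{-\lambda I_v}$, and \emph{closed} otherwise. The open
half-edges are those along which $v$ makes a contact if it is infected. Thus an
individual is eventually infected exactly when it can be reached from an
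initial infective by a path that enters each of its edges through an open
half-edge.

Give every half-edge an independent \emph{label}, uniform on $(0,1)$. The
\emph{data} of $v$ consist of $d_v$, $I_v$ and the states and labels of its
half-edges. In both graphs, different individuals have independent data. If
$\sum_vd_v$ is odd, add a closed dummy half-edge, which has a label but no
owner; its partner will be the half-edge left over. Let $N$ be the resulting
even number of half-edges, so that $N/n\convp\mu$.

Order the half-edges lexicographically, with the dummy last. Call a half-edge
\emph{active} if it is unpaired and open and its owner has been infected.
Starting with only the initial infectives infected, perform the following step
for $k=1,\dots,N/2$.
\begin{quote}
Select the first active half-edge or, if there is none, the first unpaired one.
Its \emph{partner} is the half-edge with the largest label among the other
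unpaired half-edges; call this label $s_k$. Pair the two. If the selected
half-edge was active and the partner's owner is susceptible, infect that owner.
\end{quote}
Put $s_0=1$, let $A_k$ be the number of active half-edges after $k$ steps, and
let
\[
\kappa=\min\{k:A_k=0\},\qquad\zeta=s_\kappa .
\]
After step $\kappa$, precisely the reachable individuals have been infected.
Let $\F$ be generated by the degrees, the infectious periods, the states of the
half-edges and the pairing. Then $T$ and $\kappa$ are $\F$-measurable.

For an initial susceptible $v$ let $M_v$ be its largest label ($0$ if $d_v=0$),
and for an initial infective let $M_v=1$. Let $V_{vj}$ be the label of the
$j$th half-edge of $v$ if that half-edge is closed, let $V_{vj}=M_v$ if it is
open, and let $V_{vj}=1$ if $j>d_v$. For $0<s\le1$ define
\[
S(s)=\sum_{v=1}^n1_{\{M_v<s\}},\qquad
W(s)=\sum_{v=1}^n\sum_{j=1}^{\dmax}1_{\{V_{vj}<s\}},\qquad
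H(s)=s^2\sum_{v=1}^nd_v-W(s).
\]

\begin{lemma}
\label{lem:constr}
\begin{enumerate}
\item[(a)] Given all the data except the labels, the pairing is uniform.
\item[(b)] Given $\F$, $s_k^2$ has the
$\mathrm{Beta}\bigl(\frac{N+1}2-k,\,k\bigr)$ distribution $(1\le k\le N/2)$.
\item[(c)] For $k\le\kappa$, there are $S(s_k)$ susceptibles after $k$ steps,
and $A_k$ differs from $N-2k-W(s_k)$ by at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the data other than the labels. Suppose that, given the first
$k-1$ pairs and $s_1,\dots,s_{k-1}$, the labels of the unpaired half-edges are
independent and uniform on $(0,s_{k-1})$, as is true for $k=1$. The selection
at step $k$ does not depend on these labels. So the partner is uniform among
the $N-2k+1$ candidates, and independently $s_k/s_{k-1}$ has distribution
function $x^{N-2k+1}$. Given both, the remaining labels are independent and
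uniform on $(0,s_k)$. By induction (a) holds, and the ratios $s_k/s_{k-1}$ are
independent of each other and of the pairing. Hence
\[
\E[s_k^{2m}\mid\F]=\prod_{j=1}^k\frac{(N+1)/2-j}{(N+1)/2-j+m}
\qquad(m=1,2,\dots).
\]
These are the moments of the distribution in (b).

After $k\le\kappa$ steps, every unpaired half-edge has label below $s_k$, and
every half-edge used as a partner has label at least $s_k$. The first half-edge
of an initial susceptible to be paired is used as a partner, and this infects
its owner. So $v$ is susceptible if and only if $M_v<s_k$. Likewise a closed
half-edge can have been paired only as a partner, so it is unpaired if and only
if its label is below $s_k$. Of the $N-2k$ unpaired half-edges, the inactive
ones are the closed ones and the open ones owned by susceptibles. Apart from
the dummy, these are exactly the half-edges with $V_{vj}<s_k$, which proves (c).
\end{proof}

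We record three consequences. First, $\P(M_v<s\mid d_v)$ equals $s^{d_v}$ for
an initial susceptible and $0$ for an initial infective, while
$\P(V_{vj}<s\mid d_v)=qs+p\,\P(M_v<s\mid d_v)$ for $j\le d_v$. Therefore,
uniformly in $s$,
\begin{equation}
\label{eq:means}
\E[S(s)]=ng(s)+o(\sqrt n),\qquad\E[H(s)]=n\psi(s)+o(\sqrt n).
\end{equation}

Second, $S$ and $H$ are regular. Indeed, a value of $M_v$ or $V_{vj}$ in
$(0,1)$ is one of the labels of $v$, so Lemma~\ref{lem:emp} applies to $(M_v)$
and, for each $j$, to $(V_{vj})$. The term $s^2\sum_vd_v$ is regular because
$\var(\sum_vd_v)=O(n)$.

Third, define the noise
\[
B_k=(N+1)(s_k^2-y_k),\qquad\text{where }y_k=1-\frac{2k}{N+1}.
\]
Part (b) of the lemma gives
\begin{equation}
\label{eq:beta}
\E[B_k\mid\F]=0,\qquad
\var(B_k\mid\F)=\frac{2(N+1)^2}{N+3}\,y_k(1-y_k)\le N,
\end{equation}
and part (c) gives
\begin{equation}
\label{eq:key}
T=n-a-S(\zeta),\qquad A_k=H(s_k)-B_k+O(1)\quad(k\le\kappa).
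\end{equation}

\subsection{Removal of the noise}
\label{sec:noise}

Let $b=g'(z)/\psi'(z)=-h/z$, and put
\begin{equation}
\label{eq:xi}
\xi_v=J_v+b(W_v-z^2d_v),\qquad\text{where }
J_v=1_{\{M_v<z\}},\quad W_v=\sum_j1_{\{V_{vj}<z\}}.
\end{equation}
Each $\xi_v$ is a function of the data of $v$, so the $\xi_v$ are independent.
They are uniformly bounded, and $\nu=\lim n^{-1}\sum_v\var(\xi_v)$ exists
because they have finitely many distributions, which occur in convergent
proportions. By Lindeberg's theorem (or Chebyshev's inequality, if $\nu=0$),
\begin{equation}
\label{eq:Z}
Z:=\hat S(z)-b\hat H(z)=n^{-1/2}\sum_v(\xi_v-\E[\xi_v])\convD\mathrm N(0,\nu).
\end{equation}
Expanding $\var(\xi_v)$, as we do in Appendix~\ref{app:var}, shows that for
both graphs
\begin{equation}
\label{eq:var}
\nu-2\mu h^2(1-z^2)=\sigma^2 .
\end{equation}
All four theorems rest on the following proposition.

\begin{prop}
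\label{prop:main}
Assume the hypotheses of one of Theorems~\ref{thm:pos}--\ref{thm:zero}. Let
$G\in\F$ satisfy $\liminf\P(G)>0$, and put $\P^*=\P(\,\cdot\mid G)$. Suppose
that
\begin{enumerate}
\item[(i)] either $\psi(1)>0$, or $\P^*(\kappa>\delta n)\to1$ for some
$\delta>0$;
\item[(ii)] $Z\convD\mathrm N(0,\nu)$ under $\P^*$.
\end{enumerate}
Then $n^{-1/2}(T-n\rho)\convD\mathrm N(0,\sigma^2)$ under $\P^*$.
\end{prop}

\begin{proof}
We work under $\P^*$. Since $G\in\F$, conditional laws given $\F$ are
unchanged.

\emph{Step 1: locating $\zeta$.}
For any $\F$-measurable $k\le\kappa$ we have $B_k=O_p(\sqrt n)$
by~\eqref{eq:beta}. With \eqref{eq:reg}, \eqref{eq:means} and~\eqref{eq:key},
this gives
\begin{equation}
\label{eq:lln}
s_k^2=y_k+o_p(1),\qquad A_k=n\psi(s_k)+O_p(\sqrt n).
\end{equation}
Take $k=\min(\kappa,k_0)$, where $k_0=\lfloor(1-z^2/4)N/2\rfloor$. On
$\{\kappa\ge k_0\}$ we obtain $0\le A_k/n=\psi(z/2)+o_p(1)$. As $\psi(z/2)<0$,
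it follows that whp $\kappa<k_0$, and so whp $\zeta\ge z/3$.

Now take $k=\kappa$. If $\psi(1)>0$, put $z_1=1$. Otherwise (i)
and~\eqref{eq:lln} provide $z_1\in(z,1)$ such that whp $\zeta\le z_1$. In
either case $z$ is the only zero of $\psi$ in $[z/3,z_1]$, and it is simple, so
$|s-z|=O(|\psi(s)|)$ on that interval. Since $A_\kappa=0$, \eqref{eq:lln}
yields
\[
\Delta:=\sqrt n\,(\zeta-z)=O_p(1).
\]

\emph{Step 2: linearising.}
Let $X=n^{-1/2}(S(\zeta)-ng(z))$. By \eqref{eq:reg}, \eqref{eq:means},
\eqref{eq:key} and Taylor's theorem,
\[
X=\hat S(z)+g'(z)\Delta+o_p(1),\qquad
n^{-1/2}B_\kappa=\hat H(z)+\psi'(z)\Delta+o_p(1).
\]
Eliminating $\Delta$ gives
\begin{equation}
\label{eq:lin}
X-bn^{-1/2}B_\kappa=Z+o_p(1).
\end{equation}

\emph{Step 3: dividing characteristic functions.}
We have $N/n\convp\mu$ and $y_\kappa\convp z^2\in(0,1)$. Given $\F$, the beta
variable $\zeta^2$ has the law of $\chi/(\chi+\chi')$, where $\chi$ and $\chi'$
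are independent chi-squared variables with $(N+1)y_\kappa$ and
$(N+1)(1-y_\kappa)$ degrees of freedom. After standardisation it is therefore
asymptotically normal, by the central limit theorem and the delta method. Using
\eqref{eq:beta} and $bz=-h$, for each real $t$,
\[
\E\bigl[\exp(-\ri tbn^{-1/2}B_\kappa)\bigm|\F\bigr]
\convp\exp\{-t^2\mu h^2(1-z^2)\}.
\]
But $X$ is $\F$-measurable, because $S(\zeta)=n-a-T$. Taking characteristic
functions in~\eqref{eq:lin} and conditioning on $\F$, we obtain from (ii) that
\[
\E^*[\re^{\ri tX}]\exp\{-t^2\mu h^2(1-z^2)\}\to\exp\{-t^2\nu/2\}.
\]
By~\eqref{eq:var}, $\E^*[\re^{\ri tX}]\to\exp(-t^2\sigma^2/2)$. Finally,
$n^{-1/2}(T-n\rho)=-X+o(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}

Here $\psi(1)=p\sum_ii\epsilon_i>0$. Apply Proposition~\ref{prop:main} with $G$
the whole sample space, for which (ii) is~\eqref{eq:Z}.\qed

\subsection{Proof of Theorem~\ref{thm:maj}}
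\label{sec:maj}

When $\epsilon=0$ we have $\psi(1)=0$, and early extinction must be controlled.
A standard exponential supermartingale does this.

\begin{lemma}
\label{lem:early}
If $\epsilon=0$ and $R_0>1$, there are $\delta,r,c\in(0,1)$ such that,
uniformly in $m\ge0$,
\[
\P(m\le\kappa\le\delta n)\le c^m\,\E[r^{A_0}]+o(1).
\]
\end{lemma}

\begin{proof}
Let $\tilde D$ be independent of $I$, with $\P(\tilde D=i)=ip_i/\mu$. Given
both, let $Y\sim\mathrm{Bin}(\tilde D-1,1-\re^{-\lambda I})$. Since
$\E[Y]=R_0>1$, we can fix $r,c\in(0,1)$ with $\E[r^{Y-1}]<c$.

By Lemma~\ref{lem:constr}(a) we may ignore the labels and draw each partner
uniformly. Reveal all degrees at the outset, and the states of an individual's
half-edges when it is infected. Let $\Omega_0$ be the event that
$N\le(\mu+\delta)n$ and that, for each $i$, at least $(p_i-\delta)n$ initial
susceptibles have degree $i$. It holds whp. On $\Omega_0$, if
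$k<\min(\kappa,\delta n)$, step $k+1$ infects an individual of degree $i$ with
conditional probability at least
\[
\beta_i=i\max(p_i-2\delta,0)/(\mu+\delta)\le ip_i/\mu .
\]
In that case $A_{k+1}-A_k$ is distributed as $Y-1$ given $\tilde D=i$, and in
every case it is at least $-2$. Thus
\[
\E[r^{A_{k+1}-A_k}\mid\text{the first $k$ steps}]
\le\E[r^{Y-1}]+r^{-2}\Bigl(1-\sum_i\beta_i\Bigr)\le c
\]
if $\delta$ is small enough. So $1_{\Omega_0}c^{-k}r^{A_k}$, stopped at
$\min(\kappa,\lfloor\delta n\rfloor)$, is a supermartingale. As $A_\kappa=0$,
we get $\E[c^{-\kappa};\,\Omega_0,\ \kappa\le\delta n]\le\E[r^{A_0}]$, and the
lemma follows.
\end{proof}

We apply Proposition~\ref{prop:main} with $G=\{T\ge\log n\}$. Each of the first
$\kappa$ steps uses a half-edge of an infected individual and causes at most
one infection, so $T\le\kappa\le\dmax(a+T)$. Hence, for large $n$,
\[
\{\kappa>\delta n\}\subseteq G\subseteq\{\kappa\ge\log n\}.
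\]
The law of $A_0$ does not depend on $n$, and $\P(A_0\ge1)>0$.
Lemma~\ref{lem:early} with $m=0$ therefore gives
$\liminf\P(G)\ge1-\E[r^{A_0}]>0$. With $m=\log n$ it gives (i).

For (ii), we show that $G$ is essentially decided by too few individuals to
affect $Z$. Put $\theta=1-n^{-3/4}$. By (i) and~\eqref{eq:beta},
$\P(G,\ \zeta\ge\theta)\to0$. Off $G$ we have $\kappa=O(\log n)$, so there
Markov's inequality gives
\[
\P(\zeta<\theta\mid\F)\le n^{3/4}\,\E[1-\zeta^2\mid\F]
=\frac{2\kappa n^{3/4}}{N+1}=o_p(1).
\]
Thus $G$ and $\{\zeta<\theta\}$ differ by an event of probability $o(1)$.

Call $v$ \emph{early} if $M_v\ge\theta$. This includes the initial infectives,
and the expected number of early individuals is at most $a+\dmax n^{1/4}$. Let
$\mathcal H$ be generated by the set of early individuals and their data. Whp
there is no dummy with label at least $\theta$. In that case, every step
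$k\le\kappa$ with $s_k\ge\theta$ involves only half-edges of early individuals,
and their data decide whether the active half-edges run out during these steps,
that is, whether $\zeta\ge\theta$. So $G$ differs from some $G'\in\mathcal H$
by an event of probability $o(1)$.

Put $\xi'_v=0$ for initial infectives, and $\xi_v'=\xi_v$ if $v$ is not early.
For an early initial susceptible, let $\xi_v'$ be a fresh sample from the law
of $\xi_v$ given $M_v<\theta$. The conditional law of $(\xi'_v)$ given
$\mathcal H$ is then a fixed product law, so
$Z'=n^{-1/2}\sum_v(\xi'_v-\E[\xi_v])$ is independent of $\mathcal H$. Also
$Z'=Z+O_p(n^{-1/4})$. Consequently
\[
\E[\re^{\ri tZ};G]=\E[\re^{\ri tZ'}]\,\P(G')+o(1)
=\E[\re^{\ri tZ}]\,\P(G)+o(1),
\]
and (ii) follows from~\eqref{eq:Z}.\qed

\subsection{Proof of Theorem~\ref{thm:zero}}

Now $A_0\convp\infty$, so $\P(\kappa\le\delta n)\to0$ by Lemma~\ref{lem:early}
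with $m=0$. Apply Proposition~\ref{prop:main} with $G$ the whole sample
space.\qed

\subsection{Proof of Theorem~\ref{thm:perc}}

Call the initial infectives \emph{seeds}, and let $K$ be the total size of the
clusters that contain a seed. We first prove limit theorems for $K$.

For bond percolation take $I$ constant, with $\re^{-\lambda I}=1-\pi$, so that
$p=\pi$ and $\gamma=0$. Search outwards from the seeds, testing only edges that
lead to individuals not yet reached. Each edge is tested at most once, and in
both the epidemic and percolation the tests succeed independently with
probability $\pi$. So $K$ has the law of $a+T$, and Theorems~\ref{thm:maj}
and~\ref{thm:zero} apply to it.

For site percolation take $\P(I=\infty)=\pi=1-\P(I=0)$, so that $p=\pi$ and
$\gamma=\pi(1-\pi)$. Retain $v$ when $\eta_v:=1_{\{I_v=\infty\}}$ equals $1$.
Then $K$ is the number of retained individuals ever infected, so
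\[
n-K/\pi=S^\circ(\zeta),\qquad\text{where }
S^\circ(s)=n-\pi^{-1}\sum_v\eta_v\bigl(1-1_{\{M_v<s\}}\bigr).
\]
The function $S^\circ$ has the same mean as $S$, and $S^\circ(\zeta)$ is
$\F$-measurable. It is regular, by Lemma~\ref{lem:emp} applied to
$\max(M_v,1-\eta_v)$. These are the only properties of $S$ used to prove the
convergence of $X$ in Proposition~\ref{prop:main}. Replacing $S$ by $S^\circ$
in~\eqref{eq:Z} replaces $\xi_v$ by
\begin{equation}
\label{eq:xisite}
\xi_v+(1-\eta_v/\pi)(1-J_v),
\end{equation}
which is again a bounded function of the data of $v$. Hence the proofs of
Theorems~\ref{thm:maj} and~\ref{thm:zero}, with the same events $G$, apply to
$n^{-1/2}(K/\pi-n\rho)$. By Appendix~\ref{app:site}, the limiting variance is
$\sigma^2+\pi^{-1}(1-\pi)[\rho-2h\mu(1-z)]$.

It remains to compare $K$ with the size $C$ of the largest cluster. Put
$\rho'=\rho$ for bond and $\rho'=\pi\rho$ for site percolation. Call a cluster
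\emph{small} if its size is at most $1+\log n$, and \emph{large} if its size
exceeds $2\rho'n/3$. By the result for a single seed, the probability
$\alpha_n$ that a uniformly chosen individual lies in a cluster of neither kind
tends to $0$.

Choose $a$ seeds uniformly, independently of the percolated graph, where
$a\to\infty$ so slowly that $a\alpha_n\to0$ and $a\le\log n$. The number of
seeds of positive degree tends to infinity in probability. So, conditioning on
the degrees of the seeds in the MR case, $n^{-1/2}(K-n\rho')$ has the limit
claimed for $n^{-1/2}(C-n\rho')$. Whp every cluster containing a seed is small
or large. Since $K/n\convp\rho'>0$, whp exactly one of them is large. Given the
percolated graph, a largest cluster, if it is large, contains no seed with
probability at most $(1-2\rho'/3)^a\to0$. Hence whp
$0\le K-C\le a(1+\log n)=o(\sqrt n)$.\qed

\section{Concluding comments}
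\label{sec:conc}

Formula~\eqref{eq:var} explains the shape of Ball's variances. Each is the
average variance of the contribution $\xi_v$ of one individual, less the
variance $2\mu h^2(1-z^2)$ that was introduced by the labels. The two graphs
differ only in whether $d_v$ is random, so $\sNSW\ge\sMR$ is an instance of the
law of total variance.

Step~3 of Proposition~\ref{prop:main} relies on the final size being a function
of the pairing and the states of the half-edges. It gives no information on the
course of the epidemic in real time. We have not considered unbounded degrees,
or conditioning the graph to be simple; for a general method of transferring
limit laws to simple graphs, see \citet{Jan20b}.

\appendix

\section{Detailed calculations}

\subsection{Properties of $z$}
\label{app:z}

The function $\ell(s)=\mu(s-q)-pg'(s)$ is concave on $[0,1]$, and
$\ell(0)=-\mu q-p(p_1-\epsilon_1)<0$ by~\eqref{eq:nondeg}. In
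Theorem~\ref{thm:pos}, $\ell(1)=p\sum_ii\epsilon_i>0$. In the other theorems,
$\ell(1)=0$ and $\ell'(1)=\mu(1-R_0)<0$. In all cases $\ell$ is positive just
to the left of $1$. By concavity it has exactly one zero $z$ in $(0,1)$, it is
negative on $[0,z)$, and $\ell'(z)>0$. The stated properties of
$\psi(s)=s\ell(s)$ follow.

\subsection{The variances $\sMR$ and $\sNSW$}
\label{app:var}

We verify~\eqref{eq:var}. Drop the index $v$ in~\eqref{eq:xi}, and write
$\av{Y}=\lim n^{-1}\sum_v\E[Y_v]$. The definitions of $b$, $z$ and $h$ give
\begin{equation}
\label{eq:ids}
bz=-h,\qquad pg'(z)=\mu w,\qquad hpg''(z)=h\mu+g'(z).
\end{equation}
Let $x=\E[J\mid d]$, which is $z^d$ for an initial susceptible and $0$ for an
initial infective. Let $q_2=q^2+\gamma$, the probability that two given
half-edges of an individual are both closed. Given $d$, one half-edge is
counted in $W$ with probability $qz+px$. Two are both counted with probability
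$q_2z^2+(1-q_2)x$, since if either is open then both are counted exactly when
$J=1$. Also $JW=dJ$. Hence
\begin{align*}
\E[J+bW\mid d]&=\phi-hqd,\qquad\text{where }\phi=(1+bpd)x,\\
\E[(J+bW)^2\mid d]&=x+2bdx
 +b^2\bigl\{d(qz+px)+d(d-1)[q_2z^2+(1-q_2)x]\bigr\}.
\end{align*}
Averaging and using~\eqref{eq:ids}, we find for both graphs that
\begin{align*}
\av{(J+bW)^2}&=g(z)-2hg'(z)+h^2\bigl[\mu+q_2f''(1)+(1-q_2)g''(z)\bigr],\\
\av{\phi}&=g(z)-h\mu w,\\
\av{d\phi}&=zg'(z)-hp\,[g'(z)+zg''(z)]=-h\mu(w+z),\\
\av{\phi^2}&=g(z^2)-2hpzg'(z^2)+h^2p^2\bigl[g'(z^2)+z^2g''(z^2)\bigr].
\end{align*}

In the MR graph $\nu=\av{\var(\xi\mid d)}=\av{(J+bW)^2}-\av{(\phi-hqd)^2}$.
Since $\av{d^2}=f''(1)+\mu$, this equals
\begin{align*}
&g(z)-\av{\phi^2}+\gamma h^2[f''(1)-g''(z)]\\
&\qquad-2hg'(z)+(1-q^2)h^2g''(z)+h^2\mu\,[1-q^2-2q(w+z)].
\end{align*}
By~\eqref{eq:ids}, $(1-q^2)h^2g''(z)=(1+q)[h^2\mu+hg'(z)]$. The second line is
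therefore
\[
-h\mu w+h^2\mu\,[2+pq-2q(w+z)]=-h\mu w+h^2\mu\,[pq+2w^2+2(1-z^2)].
\]
Thus
\begin{equation}
\label{eq:MRshort}
\nu-2\mu h^2(1-z^2)=g(z)-\av{\phi^2}-h\mu w+h^2\mu(pq+2w^2)
 +\gamma h^2[f''(1)-g''(z)],
\end{equation}
which is~\eqref{eq:sMR}.

In the NSW graph we must add the average variance of
$\E[\xi\mid d]=\phi+hwd$. As $\phi$ vanishes for initial infectives, this is
\[
\av{\phi^2}-\frac{\av{\phi}^2}{1-\epsilon}
 +2hw\bigl(\av{d\phi}-\mu\av{\phi}\bigr)+h^2w^2\sigma_D^2 .
\]
On adding it to the right-hand side of~\eqref{eq:MRshort}, $\av{\phi^2}$
cancels and we obtain
\begin{align*}
&g(z)-\frac{g(z)^2}{1-\epsilon}
 -h\mu w\left(1-\frac{2\epsilon g(z)}{1-\epsilon}\right)
 +\gamma h^2[f''(1)-g''(z)]\\
&\qquad+h^2\left\{\mu(pq-2zw)
 +w^2\left(\sigma_D^2+2\mu^2-\frac{\mu^2}{1-\epsilon}\right)\right\}.
\end{align*}
This is~\eqref{eq:sNSW}, because $g(z)=1-\epsilon-\rho$.

\subsection{The variance for site percolation}
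\label{app:site}

The extra term $U=(1-\eta/\pi)(1-J)$ in~\eqref{eq:xisite} has mean zero given
the degree and the labels. So $\cov(\xi,U)=b\,\E[WU]$, and
$\av{U^2}=(1-\pi)\rho/\pi$. Let $Q$ be the number of the individual's labels
below $z$. If $J=0$ then $W=(1-\eta)Q$, whence $WU=(1-\eta)Q(1-J)$ and
\[
\av{WU}=(1-\pi)z\,[\mu-f'(z)]=\pi^{-1}(1-\pi)\mu z(1-z),
\]
using $\pi f'(z)=\mu(z-1+\pi)$. Hence, for both graphs, $\nu$ increases by
\[
\av{U^2}+2b\av{WU}=\pi^{-1}(1-\pi)[\rho-2h\mu(1-z)].
\]

\begin{thebibliography}{99}

\bibitem[Amini et al.(2021)]{ABC21}
Amini, H., Bayraktar, E. and Chakraborty, S. (2021) A central limit theorem for
diffusion in sparse random graphs. \textsl{arXiv}:2103.00357.

\bibitem[Andersson(1998)]{And98}
Andersson, H. (1998) Limit theorems for a random graph epidemic model.
\textsl{Ann. Appl. Probab.} \textbf{8}, 1331--1349.

\bibitem[Ball(2021)]{Ball21}
Ball, F. (2021) Central limit theorems for SIR epidemics and percolation on
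configuration model random graphs. \textsl{Ann. Appl. Probab.} \textbf{31},
2091--2142. First version: \textsl{arXiv}:1812.03105, December 2018.

\bibitem[Ball and Neal(2017)]{BN17}
Ball, F. and Neal, P. (2017) The asymptotic variance of the giant component of
configuration model random graphs. \textsl{Ann. Appl. Probab.} \textbf{27},
1057--1092.

\bibitem[Barbour and R\"ollin(2019)]{BR19}
Barbour, A.D. and R\"ollin, A. (2019) Central limit theorems in the
configuration model. \textsl{Ann. Appl. Probab.} \textbf{29}, 1046--1069.

\bibitem[Bollob\'as(1980)]{Bol80}
Bollob\'as, B. (1980) A probabilistic proof of an asymptotic formula for the
number of labelled regular graphs. \textsl{European J. Combin.} \textbf{1},
311--316.

\bibitem[Corujo et al.(2024)]{CLL24}
Corujo, J., Lemaire, S. and Limic, V. (2024) A novel approach to the giant
component fluctuations. \textsl{arXiv}:2412.06995.

\bibitem[Ethier and Kurtz(1986)]{EK86}
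Ethier, S.N. and Kurtz, T.G. (1986) \textit{Markov Processes: Characterization
and Convergence}. Wiley, New York.

\bibitem[Holst(1986)]{Hol86}
Holst, L. (1986) On birthday, collectors', occupancy and other classical urn
problems. \textsl{Internat. Statist. Rev.} \textbf{54}, 15--27.

\bibitem[Janson(2020a)]{Jan20a}
Janson, S. (2020a) Asymptotic normality in random graphs with given vertex
degrees. \textsl{Random Structures Algorithms} \textbf{56}, 1070--1116.

\bibitem[Janson(2020b)]{Jan20b}
Janson, S. (2020b) Random graphs with given vertex degrees and switchings.
\textsl{Random Structures Algorithms} \textbf{57}, 3--31.

\bibitem[Janson and Luczak(2007)]{JL07}
Janson, S. and Luczak, M.J. (2007) A simple solution to the $k$-core problem.
\textsl{Random Structures Algorithms} \textbf{30}, 50--62.

\bibitem[Janson and Luczak(2008)]{JL08}
Janson, S. and Luczak, M.J. (2008) Asymptotic normality of the $k$-core in
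random graphs. \textsl{Ann. Appl. Probab.} \textbf{18}, 1085--1137.

\bibitem[Janson and Luczak(2009)]{JL09}
Janson, S. and Luczak, M.J. (2009) A new approach to the giant component
problem. \textsl{Random Structures Algorithms} \textbf{34}, 197--216.

\bibitem[Janson et al.(2014)]{JLW14}
Janson, S., Luczak, M. and Windridge, P. (2014) Law of large numbers for the
SIR epidemic on a random graph with given degrees. \textsl{Random Structures
Algorithms} \textbf{45}, 726--763.

\bibitem[Molloy and Reed(1995)]{MR95}
Molloy, M. and Reed, B. (1995) A critical point for random graphs with a given
degree sequence. \textsl{Random Structures Algorithms} \textbf{6}, 161--179.

\bibitem[Nerman(1981)]{Ner81}
Nerman, O. (1981) On the convergence of supercritical general (C-M-J) branching
processes. \textsl{Z. Wahrscheinlichkeitsth.} \textbf{57}, 365--395.

\bibitem[Newman et al.(2001)]{NSW01}
Newman, M.E.J., Strogatz, S.H. and Watts, D.J. (2001) Random graphs with
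arbitrary degree distributions and their applications. \textsl{Phys. Rev. E}
\textbf{64}, 026118.

\bibitem[Scalia-Tomba(1985)]{ST85}
Scalia-Tomba, G. (1985) Asymptotic final-size distribution for some
chain-binomial processes. \textsl{Adv. Appl. Prob.} \textbf{17}, 477--495.

\bibitem[Sellke(1983)]{Sel83}
Sellke, T. (1983) On the asymptotic distribution of the size of a stochastic
epidemic. \textsl{J. Appl. Prob.} \textbf{20}, 390--394.

\end{thebibliography}

\end{document}
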